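\documentclass[aps,floatfix]{revtex4}
\usepackage{amsmath,amssymb,hyperref}

\begin{document}

\title{{\bf The Density Determines the Polar Gravitational Waves of a Kantowski-Sachs Universe}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
We study gravitational waves in a Kantowski-Sachs universe filled with an arbitrary barotropic perfect fluid. For every multipole $l\geq2$ and every wave number, the irrotational polar perturbations are reduced to one fourth-order equation for the density contrast, from which the metric follows without integration. For a stiff-fluid background, an elementary transformation turns the polar system into two copies of the axial equation, and all three modes are obtained in terms of spheroidal functions. Some of these polar waves leave the fluid velocity unperturbed. We then go beyond linear theory. For exact solutions close to a Kantowski-Sachs model on $S^1\times S^2$, we prove that the polar part of the gravitational field is bounded by the gradients of the density and of its first three time derivatives on a single slice, up to a term quadratic in the axial part. In particular, a sufficiently weak axisymmetric polar wave must make the density inhomogeneous in the full nonlinear theory.

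\bigskip

KEYWORDS: Kantowski-Sachs spacetime, Regge-Wheeler gauge, Polar gravitational waves, Master equation, Nonlinear rigidity

\section{Introduction}

Perturbations of a spherically symmetric spacetime split into axial and polar parts. Regge and Wheeler \cite{RW} and Zerilli \cite{ZER} reduced each part to a single equation on the Schwarzschild background, and Chandrasekhar \cite{CH} related the two equations by a first-order transformation. Gerlach and Sengupta \cite{GS} and Gundlach and Mart\'in-Garc\'ia \cite{GMG} extended the scheme to time-dependent backgrounds with matter. In a Friedmann universe the gravitational modes separate from the matter mode \cite{ROST}. Background shear couples them, as Perko, Matzner and Shepley \cite{PMS} found in Bianchi I models.

For the Kantowski-Sachs (KS) spacetime \cite{KS} with a perfect fluid, Keresztes \textit{et al.} \cite{KER} reduced the irrotational polar sector to four coupled first-order equations. T\"ornkvist and Bradley \cite{TB} added vorticity. Both papers analyse the waves in the high-frequency limit. Mena Marug\'an and M\'inguez-S\'anchez \cite{MM} gave a Hamiltonian treatment of the polar modes in which a scalar field enters only as a perturbation. Lenzi \textit{et al.} \cite{LEN} recently described the master functions and Darboux transformations of the black hole interior.

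A static relative of the problem, the Ellis-Bronnikov wormhole, was examined by Azad \textit{et al.} \cite{AZ}. They observed that the scalar perturbation determines the metric perturbation when the mass is non-zero. For zero mass they showed that the scalar perturbation obeys the axial equation, and they mapped the other polar mode to that equation by a transformation whose coefficients are general Heun functions.

Datta and Guha \cite{DG} applied the Regge-Wheeler gauge to the KS metric. They gave $l=2$ solutions intended for vacuum, using special assumptions in the polar case. They obtained neither a polar equation in one variable nor a solution with matter. They also argued, at linear order, that polar waves must disturb the density, the pressure and the velocity of the fluid.

The present paper contains three results. Result 1 is a polar equation in one variable, valid for any barotropic fluid at all wavelengths. Result 2 is the complete irrotational solution for $l\geq2$ on a stiff-fluid background; it shows that the velocity need not be disturbed. Result 3, the main one, proves the statement about the density for the exact Einstein equations and makes it quantitative. All the work cited above is linear, and we know of no earlier version of Result 3. The general question of whether uniform matter variables imply spatial homogeneity was raised by Bonnor and Ellis \cite{BE}.

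Sec.~II describes the background. The metric and fluid perturbations are introduced in Secs.~III and IV, and their equations are derived in Sec.~V. Sec.~VI contains Results 1 and 2, Sec.~VII contains Result 3, and Sec.~VIII concludes. Appendix A proves a linear estimate that includes the multipoles $l=0,1$.

We use the signature $(-+++)$ and units with $8\pi G=c=1$. A dot stands for $\partial_t$. The indices $i,j$ are spatial, while $I,J$ refer to the unit sphere, with metric $\Omega$ and connection $\nabla$.

\section{The background metric and its field equations}

The background is
\begin{equation}
ds^2=-dt^2+a^2(t)\,dr^2+b^2(t)\,\Omega .
\end{equation}
The fluid has a smooth equation of state $p=p(\rho)$, into which a cosmological constant can be absorbed. We write
\begin{equation*}
A=\frac{\dot a}{a},\quad B=\frac{\dot b}{b},\quad \Theta=A+2B,\quad S=A-B,\quad w=\rho+p,\quad c_s^2=\frac{dp}{d\rho},
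\end{equation*}
and assume $w\neq0$ throughout. The field equations are
\begin{equation}\label{bg}
2AB+B^2+b^{-2}=\rho,\qquad 2\dot B+3B^2+b^{-2}=-p,\qquad \dot A+\dot B+A^2+B^2+AB=-p .
\end{equation}
They imply
\begin{equation}\label{id}
\dot B=BS-\tfrac12w,\qquad \dot S=b^{-2}-\Theta S,\qquad \dot\Theta=b^{-2}-S^2-\tfrac32w .
\end{equation}
The second identity says that $\partial_t(ab^2S)=a>0$. Hence \emph{the shear $S$ vanishes at no more than one instant.}

The scale factors $b\propto t^{2/3}$, $a=b^{-1/2}$ used in \cite{DG} give $2AB+B^2=0$, so they do not satisfy the first of equations \eqref{bg} with $\rho=0$. We therefore keep the background general.

\section{The perturbed metric and the choice of gauge}

We use a $3+1$ split with lapse $N$, shift $N_i$, spatial metric $\gamma$, spatial connection $D$ and Ricci tensor $R_{ij}$. The extrinsic curvature is $K_{ij}=(\dot\gamma_{ij}-D_iN_j-D_jN_i)/2N$, and its trace is also denoted by $\Theta$. For the harmonic $E=e^{ikr}Y_{lm}$ put
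\begin{equation*}
L=l(l+1),\qquad \mu=L-2,\qquad \kappa=\frac{k^2}{a^2},\qquad q=\frac{L}{b^2},\qquad \nu=\frac{\mu}{b^2}.
\end{equation*}
Until Sec.~VII we take $l\geq2$. We impose the spatial Regge-Wheeler conditions and choose the slices orthogonal to the fluid (Sec.~IV). This fixes the polar gauge completely:
\begin{equation}\label{met}
N=1+nE,\qquad N_r=\xi E,\qquad N_I=\zeta\,\partial_IE,\qquad
\gamma=a^2(1+2\alpha E)\,dr^2+b^2(1+2\beta E)\,\Omega .
\end{equation}
The extrinsic curvature has the perturbations
\begin{equation}\label{dK}
\delta K^r{}_r=xE,\qquad K_{rI}=-\varpi\,\partial_IE,\qquad
\delta K^I{}_J=\frac y2\,\delta^I_JE-\frac{\zeta}{b^2}\Big(\nabla^I\nabla_J+\frac L2\delta^I_J\Big)E,
\end{equation}
where
\begin{equation}\label{kin}
x=\dot\alpha-An-\frac{ik\xi}{a^2},\qquad y=2(\dot\beta-Bn)+q\zeta,\qquad \varpi=\tfrac12(\xi+ik\zeta).
\end{equation}
The spatial Ricci tensor has
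\begin{equation}\label{dR}
\delta R^r{}_r=(q\alpha+2\kappa\beta)E,\qquad R_{rI}=-ik\beta\,\partial_IE,\qquad
\delta R^I{}_J=(\kappa+\nu)\beta\,\delta^I_JE-\frac{\alpha}{b^2}\nabla^I\nabla_JE .
\end{equation}
We abbreviate
\begin{equation}
z=x+y,\qquad M=\nu\beta,\qquad \mathcal R=q\alpha+2\kappa\beta+M .
\end{equation}
Thus $\delta\Theta=zE$, $\delta R^r{}_r=(\mathcal R-M)E$, $\delta R^I{}_I=(\mathcal R+M)E$ and $\delta|K|^2=(2Az-2Sy)E$.

\section{The perturbed fluid}

Let $u$ be the four-velocity and $\eta=\exp\int dp/w$. The Euler equations state that $u$ annihilates the two-form $d(\eta u)$, which is therefore carried along by the flow. Consequently no wave can set a barotropic fluid into rotation (see, e.g., \cite{TB}).

We consider irrotational flow. Then $\eta u_\mu=-\partial_\mu t$ for a suitable time function, $u$ is normal to its level sets, and $N=1/\eta(\rho)$ up to a factor depending on $t$. These statements are exact.

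Write $\delta\rho=w\Delta E$. The lapse relation and the continuity equation $u(\rho)=-w\Theta$ give
\begin{equation}\label{fl}
n=-c_s^2\Delta,\qquad \dot\Delta=c_s^2\Theta\Delta-z .
\end{equation}

\section{The linearised field equations}

\subsection{AXIAL EQUATION}

The axial sector is known \cite{GS,GMG}. For irrotational flow it leaves $\rho$, $p$ and $u_\mu$ unperturbed. The metric perturbations are $h_{tI}=(ik\Psi/a)\,\epsilon_I{}^J\partial_JE$ and $h_{rI}=a\dot\Psi\,\epsilon_I{}^J\partial_JE$, where
\begin{equation}\label{ax}
\ddot\Psi+(A-2B)\dot\Psi+(\kappa+\nu)\Psi=0 .
\end{equation}

\subsection{POLAR EQUATIONS}

On slices orthogonal to $u$, the exact Einstein equations are
\begin{gather}
R+\Theta^2-|K|^2=2\rho,\qquad \mathcal C_i\equiv D_jK^j{}_i-D_i\Theta=0,\label{con}\\
N^{-1}(\partial_t-\pounds_{\vec N})K^i{}_j+\Theta K^i{}_j+R^i{}_j-N^{-1}D^iD_jN=\tfrac12(\rho-p)\,\delta^i_j .\label{evo}
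\end{gather}
The trace of \eqref{evo}, combined with \eqref{con}, is the Raychaudhuri equation
\begin{equation}\label{ray}
u(\Theta)=-|K|^2-\tfrac12(\rho+3p)+N^{-1}D^2N .
\end{equation}

To linearise $\mathcal C_i$ we use $D_jK^j{}_i=\gamma^{-1/2}\partial_j(\gamma^{1/2}K^j{}_i)-\frac12K^{jk}\partial_i\gamma_{jk}$ and $\nabla_J\nabla^J\nabla_IE=(1-L)\partial_IE$. The constraints become
\begin{align}
w\Delta&=\mathcal R+2Bz+Sy,\label{H}\\
\delta\mathcal C_r&=\big[q\varpi+ik(2S\beta-y)\big]E=0,\label{Cr}\\
\delta\mathcal C_I&=\Big[\frac{\nu\zeta}{2}-\frac{ik\varpi}{a^2}-S\alpha-z+\frac y2\Big]\partial_IE=0 .\label{CI}
\end{align}
Equation \eqref{ray} and the angular trace of \eqref{evo} give
\begin{gather}
\dot z+2Az-2Sy+(\kappa+q-\dot\Theta)n+\tfrac12(1+3c_s^2)w\Delta=0,\label{zeq}\\
\dot y+\Theta y+2Bz+\mathcal R+M+(q-2\dot B)n=(1-c_s^2)w\Delta .\label{yeq}
\end{gather}
The trace-free angular part and the $(r,I)$ component of \eqref{evo} give
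\begin{equation}\label{off}
\dot\zeta+A\zeta+\alpha+n=0,\qquad \dot\varpi+A\varpi+ik(\beta+n-S\zeta)=0 .
\end{equation}
The second equation includes the Lie derivative term $\pounds_{\vec N}K^r{}_I=S\,\partial_IN^r$.

An equation for $M$ follows from the definition of $y$ in \eqref{kin}:
\begin{equation*}
\dot M+2BM=\nu Bn+\tfrac12\nu y-\tfrac12q\nu\zeta .
\end{equation*}
Equations \eqref{Cr} and \eqref{CI} give $\frac12q\nu\zeta=qz-(\kappa+\frac12q)y+S(\mathcal R-M)$. We eliminate $\mathcal R$ with \eqref{H} and $n$ with \eqref{fl}, and use \eqref{id}. In terms of
\begin{equation}
G=q-2BS,\qquad \Gamma=\kappa+q-b^{-2}+S^2,
\end{equation}
we obtain the closed system
\begin{equation}\label{chain}
\begin{aligned}
\dot\Delta&=c_s^2\Theta\Delta-z,\\
\dot z&=(c_s^2\Gamma-\tfrac12w)\Delta-2Az+2Sy,\\
\dot y&=c_s^2G\Delta-3By-M,\\
\dot M&=-(c_s^2\nu B+Sw)\Delta-Gz+\Gamma y+(S-2B)M .
\end{aligned}
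\end{equation}
That four first-order equations suffice is known from \cite{KER}. The form \eqref{chain} has two further properties. Its coefficients are polynomials in $k^2$ and $L$. Also, each of the first three equations introduces exactly one new unknown, with coefficient $-1$, $2S$ and $-1$ respectively.

The constraints return the metric algebraically. In order,
\begin{equation}\label{rec}
\begin{gathered}
\beta=\frac M\nu,\qquad \alpha=\frac{w\Delta-2Bz-Sy-M-2\kappa\beta}{q},\qquad \sigma\equiv\frac{y-2S\beta}{q},\\
\zeta=\frac{2z-y+2S\alpha-2\kappa\sigma}{\nu},\qquad \varpi=ik\sigma,\qquad \xi=ik(2\sigma-\zeta),\qquad n=-c_s^2\Delta .
\end{gathered}
\end{equation}

Conversely, every solution of \eqref{chain} solves all the field equations. Indeed, its values at one instant give, through \eqref{rec}, data that satisfy the constraints. Evolve these data by the linearisation of \eqref{evo} and by \eqref{fl}, with zero shift. For a single harmonic this is a linear system of ordinary differential equations, and the Bianchi identities preserve the constraints. After returning to the gauge \eqref{met}, we have a full solution whose $(\Delta,z,y,M)$ obeys \eqref{chain} with the same initial values. By uniqueness it is the given solution.

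We shall also need the Regge-Wheeler variables. Equations \eqref{kin}--\eqref{off} can be written as the first of \eqref{off} together with
\begin{gather*}
\dot\alpha=An-S(\alpha+\beta)-(\kappa+\tfrac12q)\sigma+(\kappa+\tfrac12\nu)\zeta,\qquad
\dot\beta=Bn+S\beta+\tfrac12q(\sigma-\zeta),\\
\dot\sigma=-A\sigma+S\zeta-\beta-n,\qquad
w\Delta=G\alpha+(2\kappa+\nu+2AS)\beta+(2B\kappa+Aq)\sigma+B\nu\zeta .
\end{gather*}
The equation for $\sigma$ extends to $k=0$ because \eqref{chain} and \eqref{rec} are polynomial in $k$. Set
\begin{equation*}
U=\sigma-\zeta,\qquad Q=\beta+B\zeta,\qquad X=\alpha-\beta+S\zeta .
\end{equation*}
Using \eqref{id}, we find
\begin{equation}\label{RWsys}
\begin{gathered}
\dot U=X-AU,\qquad \dot X=-(\kappa+q)U-2S(X+2Q),\qquad \dot Q=(S-B)Q-BX+\tfrac12qU-\tfrac12w\zeta,\\
\dot\zeta=c_s^2\Delta-X-Q,\qquad w\Delta=GX+2\Gamma Q+(2B\kappa+Aq)U .
\end{gathered}
\end{equation}
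The gauge vector $\zeta E\,\partial_t$ takes \eqref{met} to the Regge-Wheeler gauge, in which
\begin{equation}\label{RWmet}
h_{tt}=\frac{h_{rr}}{a^2}=2(X+Q)E,\qquad h_{tr}=2ikUE,\qquad h_{IJ}=2b^2QE\,\Omega_{IJ},\qquad u_i=-\zeta\,\partial_iE .
\end{equation}
The field equations thus require $h_{tt}=h_{rr}/a^2$, rather than the relation $h_{tt}=h_{rr}$ assumed in the main text of \cite{DG}.

\section{Gravitational waves in the presence of matter}

\subsection{AN ARBITRARY BAROTROPIC FLUID}

Where $S\neq0$, the first three equations of \eqref{chain} are equivalent to
\begin{equation}\label{elim}
\begin{gathered}
z=-(\partial_t-c_s^2\Theta)\Delta,\qquad
y=-\frac1{2S}\Big[(\partial_t+2A)(\partial_t-c_s^2\Theta)+c_s^2\Gamma-\frac w2\Big]\Delta,\\
M=-(\partial_t+3B)y+c_s^2G\Delta .
\end{gathered}
\end{equation}
Equations \eqref{id} give $\dot G=Sw+\nu B-3BG$. With this identity, the last equation of \eqref{chain} becomes
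\begin{multline}\label{master}
\Big[(\partial_t+2B-S)(\partial_t+3B)+\Gamma\Big]\frac1{2S}\Big[(\partial_t+2A)(\partial_t-c_s^2\Theta)+c_s^2\Gamma-\frac w2\Big]\Delta\\
+G\,\partial_t\big[(c_s^2-1)\Delta\big]+\big[2c_s^2B(G+\nu)+(1+c_s^2)Sw\big]\Delta=0 .
\end{multline}
The two bracketed operators are wave operators with the speeds of light and of sound. We have proved the following.

\bigskip
\noindent\underline{\textbf{Result 1: the master equation}}
\medskip

\noindent\textit{Let $l\geq2$ and let $k$ be real. On an interval where $S\neq0$, the irrotational polar perturbations modulo gauge correspond one-to-one to the solutions of \eqref{master}. The metric is given by \eqref{elim} and \eqref{rec}. In particular, a polar perturbation is pure gauge if $\Delta$ and its first three derivatives vanish at one such instant.}
\bigskip

Since $S$ has at most one zero and \eqref{chain} is regular there, no non-trivial polar wave leaves the density unperturbed during any interval of time.

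\subsection{COMPLETE SOLUTION FOR A STIFF FLUID}

For any constant $t_*>0$, equations \eqref{bg} are solved on $|t|<t_*$ by
\begin{equation}\label{stiff}
a=1,\qquad b^2=t_*^2-t^2,\qquad p=\rho=t_*^2/b^4 .
\end{equation}
This universe expands from a big bang and recollapses. It has $A=0$, $S=-B$, $\dot B=-b^{-2}-2B^2$ and $w=2(B^2+b^{-2})$. The axial equation \eqref{ax} reads $\mathcal L\Psi=0$, where
\begin{equation}
\mathcal L=\partial_t^2-2B\,\partial_t+k^2+\nu .
\end{equation}
With $\Psi=b^2\Phi(\tau)$ and $\tau=t/t_*$, it becomes the spheroidal equation of order two \cite{DLMF}:
\begin{equation}\label{sph}
\frac{d}{d\tau}\Big[(1-\tau^2)\frac{d\Phi}{d\tau}\Big]+\Big[L+k^2t_*^2(1-\tau^2)-\frac4{1-\tau^2}\Big]\Phi=0 .
\end{equation}

For the polar sector, define
\begin{equation*}
F=\frac{2(Q+BU)}{\nu},\qquad Z=X-2BU+(k^2+\nu)F .
\end{equation*}
Here $G-w=\nu$ and $2\Gamma-w=2(k^2+\nu)$, so the system \eqref{RWsys} gives
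\begin{equation}
\dot F=U-\frac w\nu\zeta,\qquad \frac w\nu\dot\zeta=Z,\qquad \dot Z=-(k^2+\nu)\frac w\nu\zeta .
\end{equation}
Because $w/\nu=2t_*^2/(\mu b^2)$ and $\dot U=X$, it follows that
\begin{equation}\label{tri}
\mathcal L\zeta=0,\qquad \mathcal LF=\frac{8t_*^2B}{\mu b^2}\,\zeta .
\end{equation}
The first equation is the cosmological counterpart of the scalar equation of Azad \textit{et al.} \cite{AZ}.

The source in the second equation can be removed by a first-order transformation, in the spirit of \cite{CH}. If $\mathcal L\zeta=0$, then for any functions $g_0(t)$ and $g_1(t)$,
\begin{equation*}
\mathcal L(g_0\zeta+g_1\dot\zeta)=\partial_t\big(2g_0+\dot g_1+2Bg_1\big)\,\dot\zeta+\big[\ddot g_0-2B\dot g_0-2(k^2+\nu)\dot g_1+2B\nu g_1\big]\zeta .
\end{equation*}
Choose $g_0=-\mu B$ and $g_1=\mu+2t_*^2/b^2$. The coefficient of $\dot\zeta$ then vanishes. Since $\ddot B-2B\dot B=4B(3t_*^2b^{-4}-b^{-2})$, the coefficient of $\zeta$ is
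\begin{equation*}
\frac{B}{b^2}\Big[4\mu-\frac{12\mu t_*^2}{b^2}+8t_*^2\Big(k^2+\frac{\mu}{b^2}\Big)+2\mu\Big(\mu+\frac{2t_*^2}{b^2}\Big)\Big]=\frac{2B}{b^2}\big(\mu L+4k^2t_*^2\big).
\end{equation*}
This is a non-zero constant multiple of $B/b^2$, as \eqref{tri} requires. Hence the function $\chi$ defined by
\begin{equation}\label{sol1}
F=\chi+\frac{4t_*^2}{\mu(\mu L+4k^2t_*^2)}\Big[\Big(\mu+\frac{2t_*^2}{b^2}\Big)\dot\zeta-\mu B\zeta\Big]
\end{equation}
satisfies $\mathcal L\chi=0$. The other amplitudes are
\begin{equation}\label{sol2}
U=\dot F+\frac{2t_*^2}{\mu b^2}\zeta,\qquad X=\dot U,\qquad Q=\tfrac12\nu F-BU,\qquad \Delta=\dot\zeta+X+Q .
\end{equation}
These formulae show that the map from polar solutions to pairs $(\zeta,\chi)$ is injective. Both spaces have dimension four, so it is bijective.

\bigskip
\noindent\underline{\textbf{Result 2: the general solution with stiff matter}}
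\medskip

\noindent\textit{On the background \eqref{stiff}, for every $l\geq2$ and real $k$, the general irrotational perturbation is given on all of $|t|<t_*$ by three arbitrary solutions $\Psi/b^2$, $\zeta/b^2$ and $\chi/b^2$ of \eqref{sph}. The polar metric is \eqref{RWmet}, with the amplitudes \eqref{sol1} and \eqref{sol2}.}
\bigskip

The choice $\zeta=0$, $\chi\neq0$ gives polar waves with
\begin{equation}\label{novel}
u_i=0,\qquad \Delta=B\dot\chi-(k^2+\tfrac12\nu)\chi
\end{equation}
in the Regge-Wheeler gauge. They perturb the density, as Result 1 demands, but none of the velocity components $u_i$.

\section{Constraining exact solutions from the density}

Result 1 leaves open whether nonlinear terms could cancel the density perturbation of a wave of finite amplitude. We now show that they cannot, for sufficiently weak polar waves.

Let $r$ be periodic, so that the slices are $\Sigma=S^1\times S^2$. By \emph{KS data} we mean a pair $\gamma=a^2dr^2+b^2\Omega$, $K=Aa^2dr^2+Bb^2\Omega$ with constant $a,b,A,B$. Fix KS data $(\gamma_0,K_0)$ with $S\neq0$ and $w\neq0$. The divergence and the Sobolev norms below refer to $\gamma_0$, the norms being defined by its rough Laplacian. Constants $C$ depend only on these data, the period and the equation of state.

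Consider any smooth exact solution of the Einstein-Euler equations, and a slice $\Sigma$ orthogonal to $u$. By Sec.~IV the flow is irrotational near $\Sigma$. Suppose that the induced data $(\gamma,K)$ lie within $\varepsilon$ of $(\gamma_0,K_0)$ in $H^9$. Define
\begin{equation}
\rho_j=(u^\mu\partial_\mu)^j\rho\,\big|_\Sigma,\qquad \mathcal D=\sum_{j=0}^3\|d\rho_j\|_{H^3} .
\end{equation}
If $\rho$ is uniform on every slice orthogonal to $u$, then $\mathcal D=0$, because $N$ is a function of $\rho$.

To separate the wave from the background we use Ebin's gauge \cite{EB}. For a vector field $W$, the map $(W,\gamma)\mapsto\mathrm{div}(\exp(W)^*\gamma)$ is $C^1$ from $H^9\times H^9$ to $H^7$. This holds because composition of an $H^{s+1}$ field with an $H^s$ diffeomorphism is a $C^1$ map into $H^s$ for $s>5/2$ \cite{IKT}. The values of the map are orthogonal to the Killing fields of $\gamma_0$. Its $W$-derivative at $(0,\gamma_0)$ is the elliptic operator $\mathrm{div}\,\pounds_W\gamma_0$, which is invertible on their orthogonal complement.

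The implicit function theorem therefore gives a unique small $W$ in that complement such that $\psi=\exp W$ satisfies $\mathrm{div}\,\psi^*\gamma=0$. Let $(\bar\gamma,\bar K)$ be the average of $\psi^*(\gamma,K)$ over translations in $r$ and rotations. These are KS data within $C\varepsilon$ of $(\gamma_0,K_0)$. Put
\begin{equation}\label{h}
h=\psi^*(\gamma,K)-(\bar\gamma,\bar K)=h_{\rm pol}+h_{\rm ax},\qquad \|h\|_{H^8}\leq C\varepsilon .
\end{equation}
The split into polar and axial harmonics is orthogonal in every $H^s$. The pair $h$ has zero average, and its metric part is divergence-free.

\bigskip
\noindent\underline{\textbf{Result 3: the nonlinear bound}}
\medskip

\noindent\textit{There are $\varepsilon>0$ and $C$ such that every solution of this kind satisfies}
\begin{equation}\label{main}
\|h_{\rm pol}\|_{L^2}\leq C\big(\mathcal D+\|h_{\rm ax}\|_{H^4}^2\big).
\end{equation}
\textit{If $(\gamma,K)$ is invariant under $\phi\to\phi+\mathrm{const}$ and $\phi\to-\phi$, then $\|h\|_{L^2}\leq C\mathcal D$. In that case $\mathcal D=0$ forces $(\gamma,K)$ to be exactly KS data, up to a diffeomorphism.}
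\bigskip

The symmetry in the second statement is the exact version of the $m=0$ polar ansatz of \cite{RW,DG}. The bound \eqref{main} assumes no symmetry.

\medskip
\noindent\textit{Step 1: four scalars are controlled by the density.} Consider
\begin{equation}
f(\gamma,K)=\big(\rho,\ \Theta,\ |K|^2,\ K^{ij}R_{ij}\big),\qquad \rho=\tfrac12(R+\Theta^2-|K|^2).
\end{equation}
Use zero shift and $N=1/\eta(\rho)$. The continuity equation, equation \eqref{ray} and the contraction of \eqref{evo} with $K$ give the exact relations
\begin{equation}\label{exact}
\begin{gathered}
\Theta=-\rho_1/w,\qquad |K|^2=-u(\Theta)-\tfrac12(\rho+3p)+N^{-1}D^2N,\\
K^{ij}R_{ij}=-\tfrac12u(|K|^2)-\Theta|K|^2+\tfrac12(\rho-p)\Theta+N^{-1}K^{ij}D_iD_jN .
\end{gathered}
\end{equation}
By the first relation, $u(\Theta)$ and $u(u(\Theta))$ are fixed functions of $\rho_0,\dots,\rho_3$. To evaluate $u(|K|^2)$ from the second relation we also need
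\begin{equation*}
\partial_t(D^2N)=D^2\dot N-2NK^{ij}D_iD_jN-\big[2D_i(NK^{ij})-D^j(N\Theta)\big]D_jN,
\end{equation*}
where $\dot N=N\rho_1\,dN/d\rho$ is a function of $\rho_0$ and $\rho_1$.

Each component of $f$ is thus a fixed smooth function of $\rho_0,\dots,\rho_3$, plus terms containing a first or second spatial derivative of $\rho_0$ or $\rho_1$ as a factor. Solved for the $\rho_j$, the same relations bound them uniformly in $H^5$. As $H^2$ is an algebra, the Poincar\'e inequality gives
\begin{equation}\label{step1}
\|f-\langle f\rangle\|_{H^2}\leq C\mathcal D,
\end{equation}
where the brackets denote the mean. This bound persists after pull-back by $\psi$.

\medskip
\noindent\textit{Step 2: the linear estimate.} Let $\delta f$ and $\delta\mathcal C$ be the linearisations of $f$ and $\mathcal C_i$ at $(\bar\gamma,\bar K)$. Appendix A proves that, for small $\varepsilon$,
\begin{equation}\label{step2}
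\|h_{\rm pol}\|_{L^2}\leq C\big(\|\delta f[h_{\rm pol}]\|_{H^2}+\|\delta\mathcal C[h_{\rm pol}]\|_{H^1}\big).
\end{equation}
No field equation is used in this step.

\medskip
\noindent\textit{Step 3: the nonlinear terms.} The maps $f$ and $\mathcal C$ contain at most two derivatives, so they are smooth from a neighbourhood in $H^4$ to $H^2$. Their Taylor remainders at $(\bar\gamma,\bar K)$ are bounded by $C\|h\|_{H^4}^2$. The constraint $\mathcal C$ vanishes on both sets of data, and $f(\bar\gamma,\bar K)$ is constant.

The linearisations commute with translations, rotations and reflections of the sphere. Therefore $\delta f[h]=\delta f[h_{\rm pol}]$ has zero mean, and $\delta\mathcal C[h_{\rm pol}]$ is the polar part of $\delta\mathcal C[h]$. Equations \eqref{step1} and \eqref{step2} now give
\begin{equation*}
\|h_{\rm pol}\|_{L^2}\leq C\big(\mathcal D+\|h_{\rm pol}\|_{H^4}^2+\|h_{\rm ax}\|_{H^4}^2\big).
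\end{equation*}
The loss of derivatives is recovered by interpolation:
\begin{equation*}
\|h_{\rm pol}\|_{H^4}^2\leq\|h_{\rm pol}\|_{L^2}\|h_{\rm pol}\|_{H^8}\leq C\varepsilon\|h_{\rm pol}\|_{L^2}.
\end{equation*}
For small $\varepsilon$ this term is absorbed on the left, which proves \eqref{main}.

Finally, suppose that the data have the stated symmetry. By uniqueness $W$ shares it, and so does $h$. Rotational invariance leaves only $m=0$, and the axial harmonics with $m=0$ are odd under $\phi\to-\phi$. Hence $h_{\rm ax}=0$, and the proof is complete.

\section{Discussion and conclusions}

In a fluid-filled KS universe, the density carries all the information in an irrotational polar wave. At linear order, \eqref{master} is a master equation for the entire polar sector with $l\geq2$. In the exact theory, \eqref{main} shows that a weak polar field is small whenever the density and its first three time derivatives are nearly uniform on one slice. The mechanism is visible in \eqref{elim}: the shear is the only quantity by which one must divide, and the curvature of the spheres prevents it from vanishing on an interval.

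The conclusions of Datta and Guha \cite{DG} about matter can now be assessed. Polar waves do have to perturb the density, and with it the pressure when $c_s^2\neq0$. They do not have to perturb the velocity, as \eqref{novel} shows. The assumption $w\neq0$ is essential, since Zerilli's waves exist in the empty Schwarzschild interior. Three time derivatives are also needed: by Result 1 there are non-trivial linear waves with $\Delta=\dot\Delta=\ddot\Delta=0$ at any given instant where $S\neq0$.

Some questions remain. Result 3 concerns small deviations on compact slices. It does not bound the axial part, and we have not determined whether an exact axial wave must disturb the density at second order. The reduction to spheroidal functions is established only for the background \eqref{stiff}.

\section*{Appendix A: The linear estimate for all multipoles}

We prove \eqref{step2}. Here $a,b,A,B$ are the parameters of $(\bar\gamma,\bar K)$, so that $|S|$ is bounded below for small $\varepsilon$. The operators $\delta f$, $\delta\mathcal C$ and $\mathrm{div}$ do not mix harmonics, and different harmonics are orthogonal. It is therefore enough to treat one polar harmonic, with constants independent of $k,l,m$. The case $k=l=0$ is absent because $h$ has zero average.

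Write this harmonic as
\begin{equation*}
h=h'+\pounds_V(\bar\gamma,\bar K),
\end{equation*}
where $V$ is a polar vector field in the same harmonic. We choose $V$ so that the metric part $\delta\gamma'$ of $h'$ has the diagonal form in \eqref{met}.
\begin{itemize}
\item For $l\geq2$, the component $V^I$ removes the trace-free angular part and $V^r$ removes the $(r,I)$ part.
\item For $l=1$ there is no trace-free harmonic. We use $V^I$ to set $\beta=0$, and $V^r$ to remove the $(r,I)$ part.
\item For $l=0$ and $k\neq0$, we use $V^r$ to set $\alpha=0$.
\end{itemize}
The Lie derivative changes neither $\delta f$ nor $\delta\mathcal C$, since $f$ is constant and $\mathcal C$ vanishes on the background.

The remaining part of $h'$ has the form \eqref{dK}, where $x,y,\varpi,\zeta$ are now arbitrary numbers. The amplitude $\zeta$ is absent for $l\leq1$, and $\varpi$ is absent for $l=0$. Equations \eqref{dK} and \eqref{dR} give
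\begin{equation}
\delta f=\Big(\mathcal R+2Bz+Sy,\ \ z,\ \ 2Az-2Sy,\ \ \frac y{b^2}+(A+B)\mathcal R-SM\Big)E .
\end{equation}
Since $S\neq0$, these four numbers determine $z$, $y$, $\mathcal R$ and $M$ in turn. With $E$ normalised,
\begin{equation*}
|z|+|y|+|\mathcal R|+|M|\leq C\|\delta f\|_{L^2}.
\end{equation*}

Write $\delta\mathcal C_r=c_1E$ and $\delta\mathcal C_I=c_2\,\partial_IE$. The expressions in \eqref{Cr} and \eqref{CI} give the remaining amplitudes:
\begin{gather*}
\beta=\frac M\nu\quad(l\neq1),\qquad
\alpha=\frac{\mathcal R-M-2\kappa\beta}{q},\quad \varpi=\frac{c_1+ik(y-2S\beta)}{q}\quad(l\geq1),\\
\frac{\nu\zeta}{2}=c_2+\frac{ik\varpi}{a^2}+S\alpha+z-\frac y2\quad(l\geq2).
\end{gather*}
Every denominator is at least $2/b^2$ in modulus. The harmonics multiplying $\varpi$ and $\zeta$ have norms comparable to $\sqrt L$ and $\sqrt{L\mu}$, which are at most $Cq$ and $C\nu$ in the relevant ranges of $l$. Hence
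\begin{equation}\label{hprime}
\|h'\|_{L^2}\leq C\big[(1+k^2)\|\delta f\|_{L^2}+(1+|k|)\|\delta\mathcal C\|_{L^2}\big].
\end{equation}

It remains to bound $V$. Pairing the gauge condition $\mathrm{div}(\delta\gamma'+\pounds_V\bar\gamma)=0$ with $V$ gives
\begin{equation*}
\langle\pounds_V\bar\gamma,\pounds_V\gamma_0\rangle=-\langle\delta\gamma',\pounds_V\gamma_0\rangle .
\end{equation*}
The Killing fields of $\gamma_0$ are spanned by $\partial_r$, which has $k=l=0$, and the rotations, which are axial. So $V$ is orthogonal to all of them, and Korn's inequality gives $\|V\|_{H^1}\leq C\|\pounds_V\gamma_0\|_{L^2}$.

The tensor $\bar\gamma-\gamma_0$ is parallel and of size $O(\varepsilon)$, so $\|\pounds_V(\bar\gamma-\gamma_0)\|_{L^2}\leq C\varepsilon\|V\|_{H^1}$. For small $\varepsilon$ we conclude that $\|V\|_{H^1}\leq C\|\delta\gamma'\|_{L^2}$, and therefore $\|h\|_{L^2}\leq C\|h'\|_{L^2}$. Squaring \eqref{hprime} and summing over the harmonics proves \eqref{step2}.

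\begin{thebibliography}{99}
\bibitem{RW} T. Regge and J. A. Wheeler, Phys. Rev. \textbf{108}, 1063 (1957).
\bibitem{ZER} F. J. Zerilli, Phys. Rev. Lett. \textbf{24}, 737 (1970).
\bibitem{CH} S. Chandrasekhar, \textit{The Mathematical Theory of Black Holes} (Oxford University Press, 1983).
\bibitem{GS} U. H. Gerlach and U. K. Sengupta, Phys. Rev. D \textbf{19}, 2268 (1979).
\bibitem{GMG} C. Gundlach and J. M. Mart\'in-Garc\'ia, Phys. Rev. D \textbf{61}, 084024 (2000).
\bibitem{ROST} A. Rostworowski, Phys. Rev. D \textbf{101}, 083512 (2020).
\bibitem{PMS} T. E. Perko, R. A. Matzner and L. C. Shepley, Phys. Rev. D \textbf{6}, 969 (1972).
\bibitem{KS} R. Kantowski and R. K. Sachs, J. Math. Phys. \textbf{7}, 443 (1966).
\bibitem{KER} Z. Keresztes, M. Forsberg, M. Bradley, P. K. S. Dunsby and L. \'A. Gergely, arXiv:1507.08300.
\bibitem{TB} R. T\"ornkvist and M. Bradley, arXiv:1910.00892.
\bibitem{MM} G. A. Mena Marug\'an and A. M\'inguez-S\'anchez, arXiv:2503.08281.
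\bibitem{LEN} M. Lenzi, G. A. Mena Marug\'an, A. M\'inguez-S\'anchez and C. F. Sopuerta, arXiv:2605.19829.
\bibitem{AZ} B. Azad, J. L. Bl\'azquez-Salcedo, X. Y. Chew, J. Kunz and D. Yeom, arXiv:2212.12601.
\bibitem{DG} S. Datta and S. Guha, arXiv:2106.03203.
\bibitem{BE} W. B. Bonnor and G. F. R. Ellis, Mon. Not. R. Astron. Soc. \textbf{218}, 605 (1986).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec. 30.2.
\bibitem{EB} D. G. Ebin, Proc. Symp. Pure Math. \textbf{15}, 11 (1970).
\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, Mem. Amer. Math. Soc. \textbf{226}, no. 1062 (2013).
\end{thebibliography}

\end{document}
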